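\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wspan}{span}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\CLCS}{CLCS}

\title{{\bf A Plotkin bound for deletions and one transposition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a binary code be if it corrects a fraction $p$ of worst-case
deletions beyond the zero-rate threshold $\sqrt2-1$? We answer this up to a
constant factor when the adversary may also transpose one pair of adjacent
blocks. For every $p$ strictly between $\sqrt2-1$ and $1/2$, the largest such
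code of length $n$ has $\Theta(\log n)$ codewords. At the threshold itself the
size is $O(n^2\log n)$. The upper bounds previously stated, which need no
transposition, are quasipolynomial for $p$ near $1/2$ and $2^{o(n)}$ elsewhere.

\smallskip
We also show that the constant $2+\sqrt2$ in the span inequality of Bukh,
Guruswami and H{\aa}stad is optimal already for three binary words. Over $k$
letters, their constant $k+\sqrt k$ cannot be exceeded by two balanced periodic
words if one of them runs through the alphabet in rounds, whatever the other is.

\smallskip
We do not remove the transposition, and we do not determine the threshold for
$k\ge3$.
\end{abstract}

\section{Introduction}

A code $C\subseteq[k]^n$ corrects a fraction $p$ of \emph{worst-case deletions}
if the longest common subsequence ($\LCS$) of any two of its words is shorter
than $(1-p)n$. The \emph{zero-rate threshold} $p^*(k)$ is the supremum of those
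$p$ for which such codes can have exponentially many words.

Kash, Mitzenmacher, Thaler and Ullman~\cite{KMTU} asked for the binary
threshold. Bukh, Guruswami and H{\aa}stad~\cite{BGH} proved that
$p^*(k)\ge1-2/(k+\sqrt k)$, and Guruswami, He and Li~\cite{GHL} proved that
$p^*(2)<1/2$. Very recently Hamai~\cite{Hamai} showed that $p^*(2)=\sqrt2-1$,
so the binary construction of~\cite{BGH} is optimal.

Knowing the threshold does not tell us what lies beyond it. For bit flips the
answer is the Plotkin bound~\cite{Plotkin}: once the error fraction exceeds
$1/4$, the number of codewords is bounded independently of $n$. Deletions behave
differently. Words that oscillate with widely separated periods give
$\Omega(\log n)$ codewords for every $p<1/2$~\cite{BZ,BM}. The upper bounds are
far larger. The one in~\cite{GHL} is $2^{(\log n)^{O(1)}}$, for $p$ extremely
close to $1/2$. According to~\cite{Hamai}, a preprint of Mergen~\cite{Mergen}
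reports a quasipolynomial bound for $p\ge0.4887$. For the rest of the range the
bound stated in~\cite{Hamai} is $2^{o(n)}$.

We close this gap for a slightly stronger adversary. As in the model of Schulman
and Zuckerman~\cite{SZ}, we allow \emph{transpositions} of blocks, that is,
operations $w_1w_2w_3w_4\mapsto w_1w_3w_2w_4$. Let $M_\tau(n,p)$ be the largest
size of a binary code of length $n$ such that no word arises from two codewords
by at most $\tau$ transpositions followed by at most $pn$ deletions. Our upper
bounds use only the transposition that moves a prefix to the end. They therefore
also apply to circular words read from an unknown starting point.

\subsection{Our results}

The main result gives the order of growth on both sides of the threshold.

\begin{theorem}\label{thm:main}
Fix an integer $\tau\ge1$ and a real $0<p<1/2$.
\begin{enumerate}
\itemsep=0ex
\item[(i)] If $p=\sqrt2-1+\eps$ with $\eps>0$, then
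\[
 \Omega_{p,\tau}(\log n)\le M_\tau(n,p)\le\frac{2\ln(2n)}{3\eps}+4 .
\]
\item[(ii)] If $p=\sqrt2-1$, then $M_\tau(n,p)=O(n^2\log n)$.
\item[(iii)] If $p<\sqrt2-1$, then $M_\tau(n,p)\ge2^{\Omega_{p,\tau}(n)}$ for
infinitely many $n$.
\end{enumerate}
\end{theorem}

The upper bounds are the new part. The lower bounds come from known
constructions, and show that a bounded number of transpositions does not move
the threshold. For $p\ge1/2$ there are at most two codewords, because among any
three binary words two share a majority symbol.

The codes of~\cite{BGH} rest on an inequality for the \emph{span} of a common
subsequence (defined in Section~\ref{sec:prelim}): up to a small additive error,
the span is at least $k+\sqrt k$ times the length. In the binary case this
constant cannot be raised even for a code with three words.

\begin{theorem}\label{thm:three}
Let $\gamma\ge0$, and let $C$ be a set of three binary words of length $n$.
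Suppose that every common subsequence $s$ of two distinct words of $C$ satisfies
$\wspan s\ge\sigma\len s-\gamma n$. Then $\sigma\le(2+\sqrt2)(1+\gamma)$.
\end{theorem}

The main open question of~\cite{BGH} is the value of $p^*(k)$ for all $k$. We
fall short of answering it, but we obtain the constant $k+\sqrt k$ as an upper
bound in one case. Call a word \emph{balanced} if all $k$ letters occur in it
equally often. Call it \emph{round-robin} if, for some $T$, it is a
concatenation of blocks $\pi(1)^T\pi(2)^T\cdots\pi(k)^T$, where the permutation
$\pi$ may change from block to block. The ``clean'' words of~\cite{BGH} are
examples. We write $u^\infty$ for the periodic extension of $u$.

\begin{theorem}\label{thm:kary}
Let $u$ be a round-robin word and $v$ any balanced word over $[k]$. Suppose
that, for some $K\ge0$, every common subsequence $s$ of $u^\infty$ and
$v^\infty$ satisfies $\wspan s\ge\sigma\len s-K$. Then $\sigma\le k+\sqrt k$.
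\end{theorem}

So no refinement of the ``dirt'' of~\cite{BGH}, with any number of levels, beats
$k+\sqrt k$ against a clean word.

\subsection{Our techniques}

The binary results build on Hamai's bounded walks~\cite{Hamai}. Each word drives
a walk confined to $[0,h]$. The two walks define a function on pairs of
positions whose level sets carry common subsequences. These are longest,
relative to their span, when the walks are stuck at a wall for a fraction
$\sqrt2-1$ of their steps.

In~\cite{Hamai} the subsequences must stay near the diagonal. The words are
therefore cut into regular pieces, and a height is chosen for each piece.
Recording the data for all pieces is what makes the bound on the code size
large.

We run the walks on $u^\infty$ and $v^\infty$ instead. The count of matches then
has no error term and requires no regularity, so one height per word is enough.
It needs to be known only up to a factor $1+O(\eps)$, which leaves
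$O(\eps^{-1}\log n)$ possibilities. The resulting subsequence runs through many
periods. A discrete form of L\'evy's universal chord theorem~\cite{Levy} brings
it back to one period, at the price of a cyclic shift.

Theorem~\ref{thm:kary} uses a different argument. The assumed span inequality
produces a potential function. Averaging it gives a way to cut $v^\infty$ into
windows containing at most $T$ copies of each letter. We then match successive
runs of $u^\infty$ to successive windows, starting at a random phase.

\section{Preliminaries}\label{sec:prelim}

A \emph{subword} consists of consecutive symbols. A \emph{common subsequence}
$s$ of $u$ and $v$ is a finite set of pairs $(i,j)$ with $u_i=v_j$ that can be
listed with both coordinates strictly increasing. Its cardinality is $\len s$.
Following~\cite{BGH}, $\wspan s$ is the total length of the shortest subword of
$u$ and the shortest subword of $v$ that contain the matched symbols.

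We write $u^m$ for $m$ copies of $u$ in a row. For words of equal length,
$\CLCS(u,v)$ is the maximum of $\LCS(u',v')$ over all cyclic shifts $u'$ of $u$
and $v'$ of $v$. A cyclic shift is one transposition. Hence distinct words of a
code counted by $M_\tau(n,p)$, with $\tau\ge1$, satisfy
\begin{equation}\label{eq:code}
 \CLCS(u,v)<(1-p)n .
\end{equation}

Binary words are written over $\{+1,-1\}$, and $\mu_u$ is the mean of the
symbols of $u$. We put
\[
 t=\sqrt2-1,\qquad c=1-t=2-\sqrt2 .
\]
Since $t^2+2t=1$, all real $a,b$ satisfy
\begin{equation}\label{eq:identity}
 1+a+b-ab=c(2+a+b)-(a-t)(b-t).
\end{equation}

The \emph{$T$-fold expansion} of a word replaces each symbol by $T$ copies. If
$f,g$ are the $T$-fold expansions of $u,v$, then
\begin{equation}\label{eq:expand}
 \LCS(u,v)\ge\LCS(f,g)/T .
\end{equation}
Indeed, keep the pairs numbered $1,T+1,2T+1,\dots$ of a common subsequence of
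$f$ and $g$. In each word they come from distinct original symbols.

\section{Common subsequences of periodic binary words}

Fix binary words $u,v$ of length $n$ and an integer $T\ge2$, and let $N=Tn$. Let
$(f_i)_{i\in\Z}$ and $(g_j)_{j\in\Z}$ be the $N$-periodic extensions of their
$T$-fold expansions. The walks, the comparison inequality in
Lemma~\ref{lem:stall}, and the function $H$ with its local properties are taken
from~\cite[Sections 2 and 3]{Hamai}. We prove the periodic versions that we
need.

\subsection{Bounded walks}

For an integer $h\ge1$, let $[x]_h$ be the point of $[0,h]$ nearest to $x$. A
\emph{forward walk} $R$ and a \emph{backward walk} $S$ of height $h$ for $f$ are
$N$-periodic sequences in $\{0,\dots,h\}$ such that
\[
 R_{i+1}=[R_i+f_i]_h,\qquad S_i=[S_{i+1}-f_i]_h .
\]
Both exist, since one period of either recursion is a nondecreasing map of
$\{0,\dots,h\}$ to itself, and so has a fixed point. A step that does not change
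the value of the walk is a \emph{stall}.

\begin{lemma}\label{lem:stall}
All forward and backward walks of height $h$ for $f$ have the same fraction
$a_u(h)$ of stalls. Moreover:
\begin{enumerate}
\itemsep=0ex
\item[(a)] $0\le a_u(h)-a_u(h')\le1-h/h'$ whenever $h\le h'$;
\item[(b)] $a_u(h)\ge1-h/T$, and $a_u(N)\le|\mu_u|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an $N$-periodic real sequence $z$ with values in $[0,h]$, put
\[
 E(z)=\frac1N\sum_{i=0}^{N-1}|f_i-(z_{i+1}-z_i)| .
\]
Let $R$ be a forward walk, and let $A_i$ be the indicator of a stall at step
$i$. Since $R_{i+1}$ lies between $R_i+f_i$ and $z_{i+1}$,
\[
 A_i+|R_{i+1}-z_{i+1}|=|R_i+f_i-z_{i+1}|\le|R_i-z_i|+|f_i-(z_{i+1}-z_i)| .
\]
Summing over a period shows that the fraction of stalls is at most $E(z)$.
Equality holds for $z=R$, so this fraction is $\min_zE(z)$. The same argument
with time reversed applies to a backward walk.

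The first inequality in (a) is now immediate. For the second, take a minimizer
$z$ for $h'$, let $\theta=h/h'$, and use
$E(\theta z)\le1-\theta+\theta E(z)$.

For (b), a walk moves at most $h$ times while reading $T$ equal symbols, which
gives the first claim. The partial sums of $f_i-\mu_u$ are periodic and have
total variation at most $2N$ over a period. A translate $z$ of them therefore
takes values in $[0,N]$, and $E(z)=|\mu_u|$.
\end{proof}

If $|\mu_u|\le t$, define the \emph{critical height} $h_u$ to be the least $h$
with $a_u(h)\le t$. By part (b), it exists and exceeds $T/2$. Applying part (a)
to $h_u-1$ and $h_u$, we obtain
\begin{equation}\label{eq:critical}
 T/2<h_u\le Tn,\qquad t-2/T<a_u(h_u)\le t .
\end{equation}

\subsection{Counting matches over many periods}

\begin{lemma}\label{lem:periodic}
Let $h\ge1$, $a=a_u(h)$, $b=a_v(h)$, and
\[
 D=1+a+b-ab+2\mu_u\mu_v .
\]
There is an integer $m_0$ such that, for every positive multiple $m$ of $N$,
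\[
 \LCS\bigl(u^{(1+b)m+m_0},\,v^{(1+a)m}\bigr)\ge Dmn/2 .
\]
\end{lemma}
\begin{proof}
Take a forward walk $R$ for $f$ and a backward walk $S$ for $g$, both of height
$h$. Their stall indicators $A_i$ and $B_j$ satisfy
\begin{equation}\label{eq:steps}
 R_{i+1}-R_i=f_i(1-A_i),\qquad S_{j+1}-S_j=g_j(1-B_j).
\end{equation}
Choose integer sequences $P,Q$ with $P_{i+1}-P_i=1+A_i$ and
$Q_{j+1}-Q_j=1+B_j$, and define
\[
 H(i,j)=P_i-Q_j+|R_i-S_j| .
\]
Increasing $i$ by one raises $H$ by $0$ or $2$. Increasing $j$ by one lowers it
by $0$ or $2$. After adding a constant to $P$, we may assume that all values of
$H$ are even. Put $\Delta(i,j)=H(i+1,j)-H(i,j+1)$. We claim that
\begin{align}
 H(i+1,j+1)&=H(i,j)&&\text{if }f_i=g_j,\label{eq:match}\\
 \Delta(i,j)&=2+2A_iB_j&&\text{if }f_i\ne g_j.\label{eq:mismatch}
\end{align}
By symmetry assume $f_i=+1$, so that $R$ can stall only at $h$.

If $g_j=+1$, then $S$ can stall only at $0$. Checking the four values of
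$(A_i,B_j)$ gives
\[
 |R_{i+1}-S_{j+1}|-|R_i-S_j|=B_j-A_i,
\]
which is~\eqref{eq:match}. If $g_j=-1$, then $S$ can stall only at $h$. In this
case $|R_{i+1}-S_j|-|R_i-S_{j+1}|$ equals $-1$ when exactly one walk stalls, and
$0$ otherwise. Adding $2+A_i+B_j$ gives~\eqref{eq:mismatch}.

\smallskip\noindent{\sc Labels.}
Consider a pair $(i,j)$ with $f_i=g_j$, and let $\ell=H(i,j)$. Give it the label
$\ell$ if $H(i+1,j)=\ell+2$, and the label $\ell+1$ if $H(i,j+1)=\ell-2$. It
receives $\Delta(i,j)/2$ labels in all.

The pairs with a given label form a common subsequence. Indeed, suppose that
distinct pairs $(i,j)$ and $(i',j')$, with $j\le j'$, have the even label
$\ell$. Then $j\ne j'$, since $H(\cdot,j)$ rises from $\ell$ to $\ell+2$ only
once. If $i'\le i$, then monotonicity and~\eqref{eq:match} give
$\ell+2=H(i'+1,j')\le H(i+1,j+1)=\ell$, which is false. Similarly, two pairs
with the odd label $\ell+1$ have different first coordinates, say $i<i'$. If
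$j'\le j$, then $\ell-2=H(i',j'+1)\ge H(i+1,j+1)=\ell$, which is again false.

\smallskip\noindent{\sc The count.}
We average over $0\le i,j<N$. By periodicity of the walks, the mean of $\Delta$
is $2+a+b$. By~\eqref{eq:steps}, the means of $f_iA_i$ and $g_jB_j$ are $\mu_u$
and $\mu_v$. By~\eqref{eq:mismatch}, the pairs with $f_i\ne g_j$ contribute the
mean of $(1-f_ig_j)(1+A_iB_j)$, which is $1+ab-2\mu_u\mu_v$. The remaining pairs
thus contribute $D$. So an $N\times N$ square carries exactly $DN^2/2$ labels.

Let $x=(1+a)N$. Translating a pair by $(N,0)$ increases each of its labels by
$x$. Each occurrence of a label therefore has exactly one such translate with
value in $[0,x)$. It follows that the pairs with $0\le j<(1+a)mN$ carry exactly
\[
 (1+a)m\cdot DN^2/2=x\cdot DmN/2
\]
labels with values in $[0,x)$. One of these $x$ values occurs at least $DmN/2$
times.

Finally, $H(i,j)-(1+a)i+(1+b)j$ is periodic, hence bounded. The pairs with the
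chosen label therefore satisfy $-O(1)\le i\le(1+b)mN+O(1)$, with constants
independent of $m$. The lemma follows from~\eqref{eq:expand}.
\end{proof}

\subsection{From many periods to one}

\begin{lemma}\label{lem:chord}
For every $m\ge1$ we have $\LCS(u^m,v^m)\le m\CLCS(u,v)$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Represent a longest common
subsequence by a lattice path from $(0,0)$ to $(mn,mn)$ with steps $(1,0)$,
$(0,1)$ and $(1,1)$, where the diagonal steps are the matches. For an integer
$0\le r\le2mn$, let $(x_r,y_r)$ be the point of the path with $x_r+y_r=r$, and
put $d(r)=x_r-y_r$. If this is a lattice point, then $d(r)\equiv r\pmod2$.
Otherwise it is the midpoint of a diagonal step, and $d(r)$ is an integer of the
opposite parity.

For $0\le r\le2(m-1)n$ let $e(r)=d(r+2n)-d(r)$. The values
$e(0),e(2n),\dots,e(2(m-1)n)$ sum to zero. Consecutive values of $e$ differ by
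at most $2$. They differ by $2$ only if neither of the two steps involved is
diagonal, and in that case both values are even. So $e$ cannot jump over zero,
and $e(r)=0$ for some $r$.

By parity, the points numbered $r$ and $r+2n$ are either both lattice points or
both midpoints. In the second case replace $r$ by $r-1$. We have found two
lattice points of the path that differ by $(n,n)$. The portion between them
aligns a cyclic shift of $u$ with a cyclic shift of $v$, so it has at most
$\CLCS(u,v)$ diagonal steps. Remove it, and translate the later part of the path
by $(-n,-n)$. By periodicity the result represents a common subsequence of
$u^{m-1}$ and $v^{m-1}$, and the induction hypothesis applies.
\end{proof}

Combining Lemmas~\ref{lem:periodic} and~\ref{lem:chord} and letting
$m\to\infty$, we obtain an inequality with no error term. For every height $h$,
with $a=a_u(h)$ and $b=a_v(h)$,
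\begin{equation}\label{eq:cyclic}
 \frac{\CLCS(u,v)}{n}\ge\frac{1+a+b-ab+2\mu_u\mu_v}{2\,(1+\max(a,b))} .
\end{equation}

\section{The size of binary codes}

\subsection{Upper bounds}

\begin{theorem}\label{thm:plotkin}
Let $\eps>0$. Among any more than $\frac{2\ln(2n)}{3\eps}+4$ binary words of
length $n$, there are two, $u$ and $v$, with
$\CLCS(u,v)\ge(2-\sqrt2-\eps)n$.
\end{theorem}
\begin{proof}
Fix an integer $T\ge\max(2,20/\eps)$. By~\eqref{eq:critical}, the logarithms of
all critical heights lie in an interval of length $\ln(2n)$. Cut it into
$\lceil\ln(2n)/(3\eps)\rceil$ parts of length at most $3\eps$.

Classify each word $u$ by whether $\mu_u\ge0$, by whether $|\mu_u|>t$, and, when
$|\mu_u|\le t$, by the part that contains $\ln h_u$. There are at most
$\frac{2\ln(2n)}{3\eps}+4$ classes. So two words $u,v$ share a class, and in
particular $\mu_u\mu_v\ge0$.

If $|\mu_u|,|\mu_v|>t$, the common majority symbol gives
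$\LCS(u,v)\ge(1+t)n/2>cn$.

Otherwise we may assume $h_u\le h_v\le e^{3\eps}h_u$. Let $a=a_u(h_u)$ and
$b=a_v(h_u)$. By~\eqref{eq:critical} and Lemma~\ref{lem:stall}(a),
\[
 t-2/T<a\le t,\qquad t-2/T<b\le t+3\eps .
\]
Hence $|a-b|\le3\eps+2/T$. Also $|(a-t)(b-t)|\le2/T$, since $b\in[0,1]$. Now
\eqref{eq:cyclic} and~\eqref{eq:identity} give
\[
 \frac{\CLCS(u,v)}{n}\ge c\cdot\frac{2+a+b}{2+2\max(a,b)}-\frac1T
 \ge c-\frac c2|a-b|-\frac1T\ge c-0.9\eps-\frac2T\ge c-\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
The bound in (i) follows from~\eqref{eq:code} and Theorem~\ref{thm:plotkin}.
For (ii), let $\ell=\CLCS(u,v)$ for two distinct codewords. Then $\ell<cn$, and
since $\ell$ is an integer,
\[
 cn-\ell=\frac{(2n-\ell)^2-2n^2}{2n-\ell+\sqrt2\,n}>\frac1{4n} .
\]
Apply Theorem~\ref{thm:plotkin} with $\eps=1/(4n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
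We may assume $\sigma>0$. Two of the three words satisfy $\mu_u\mu_v\ge0$. If
$|\mu_u|,|\mu_v|>t$, their majority symbol gives a common subsequence of length
at least $n/\sqrt2$ and span at most $2n$. Then $\sigma\le\sqrt2(2+\gamma)$,
which is stronger than required.

So assume $|\mu_u|\le t$, and apply Lemma~\ref{lem:periodic} with $h=h_u$. Cut
the resulting subsequence wherever it enters a new copy of $u$ or of $v$. This
gives at most $(2+a+b)m+m_0$ pieces. Each is a common subsequence of $u$ and
$v$, and their spans sum to at most $((2+a+b)m+m_0)n$. Summing the hypothesis
over the pieces and letting $m\to\infty$, we get
\[
 \sigma D/2\le(2+a+b)(1+\gamma).
\]
By~\eqref{eq:identity} and~\eqref{eq:critical}, $D\ge(c-1/T)(2+a+b)$. Letting
$T\to\infty$ gives $\sigma\le2(1+\gamma)/c=(2+\sqrt2)(1+\gamma)$.
\end{proof}

\subsection{Matching constructions}

It remains to check that the known codes withstand transpositions. After $\tau$
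transpositions, a word is a rearrangement of at most $r=3\tau+1$ of its
subwords.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For (i) we use the words of~\cite{BZ,BM}. Fix a large integer $\rho$. For every
power $A$ of $\rho$ with $A\le n$, let $w_A$ consist of the first $n$ symbols of
the word whose runs all have length $A$ and whose first symbol is $+1$. There
are at least $\log_\rho n$ such words.

Let $A<B$, and let $w_A',w_B'$ arise from $w_A,w_B$ by at most $\tau$
transpositions each. The word $w_B'$ has at most $n/B+r\le(r+1)n/B$ runs, and so
does each of its subsequences. A subword of $w_A'$ of length $L$ contains at
most $(L+rA)/2$ copies of either symbol. The runs of a common subsequence occupy
disjoint subwords of $w_A'$, so
\[
 \LCS(w_A',w_B')\le\frac n2+\frac{rA}2\cdot\frac{(r+1)n}B
 \le\Bigl(\frac12+\frac{r(r+1)}{2\rho}\Bigr)n .
\]
This is less than $(1-p)n$ once $\rho$ is large in terms of $p$ and $\tau$.

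For (iii) we use the binary case of~\cite[Theorem 16]{BGH}. It states that for
every $\gamma>0$ and infinitely many $n$ there is a code of length $n$ and size
$2^{\Omega_\gamma(n)}$ in which every common subsequence $s$ of two distinct
words satisfies $\wspan s\ge(2+\sqrt2)\len s-\gamma n$.

A common subsequence of two transposed codewords splits into at most $2r$ common
subsequences of the original words, with total span at most $2n$. Its length is
therefore at most $(2+2r\gamma)n/(2+\sqrt2)=c(1+r\gamma)n$. This is less than
$(1-p)n$ for small $\gamma$.
\end{proof}

\section{Larger alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:kary}]
We may assume $\sigma>k$. Put $\lambda=1/\sigma$. Suppose that $u$ has $m$
blocks, each made of $k$ runs of length $T$, and that $v$ has length $n$. We
count runs in different blocks separately, even if they are adjacent and have
the same letter. Index $u^\infty$ and $v^\infty$ by $\Z$, with a block of
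$u^\infty$ starting at position $1$. Write $u(x',x]$ and $v(y',y]$ for their
subwords on the indicated positions.

\smallskip\noindent{\sc A potential.}
Define
\begin{equation}\label{eq:potential}
 F(x,y)=\sup_{x'\le x,\ y'\le y}
 \Bigl(\LCS\bigl(u(x',x],v(y',y]\bigr)+\lambda(x'+y')\Bigr).
\end{equation}
The hypothesis gives $\lambda(x+y)\le F(x,y)\le\lambda(x+y+K)$. By periodicity,
\[
 F(x+mkT,y)=F(x,y)+\lambda mkT,\qquad F(x,y+n)=F(x,y)+\lambda n .
\]
Concatenating common subsequences shows that, for $x'\le x$ and $y'\le y$,
\begin{equation}\label{eq:super}
 F(x,y)\ge F(x',y')+\LCS\bigl(u(x',x],v(y',y]\bigr).
\end{equation}

\noindent{\sc Windows.}
Let
\[
 \phi(y)=\frac1m\sum_{i=0}^{m-1}F(ikT,y).
\]
This function is nondecreasing, and $\phi(y+n)=\phi(y)+\lambda n$. Let
$n_\alpha(y',y]$ be the number of copies of the letter $\alpha$ in $v(y',y]$.
Every block of $u$ contains $T$ copies of $\alpha$. Applying~\eqref{eq:super} to
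each of the $m$ blocks and averaging, we get
\begin{equation}\label{eq:window}
 \phi(y)-\phi(y')+\lambda kT\ge\min\bigl(T,\,n_\alpha(y',y]\bigr).
\end{equation}
Put $\delta=(1-\lambda k)T>0$. For real $\theta$ consider the interval of
positions
\[
 J_\theta=\{y\in\Z:\ \theta\le\phi(y)<\theta+\delta\} .
\]
If it is nonempty, with first element $y'$ and last element $y$, then the left
side of~\eqref{eq:window} is less than $T$. So $n_\alpha(y',y]\le T-1$. Counting
position $y'$ as well, \emph{every window $J_\theta$ contains at most $T$ copies
of every letter.}

\smallskip\noindent{\sc The subsequence.}
Number the runs of $u^\infty$ from position $1$ onward by $0,1,2,\dots$. For
$0\le i<L$, match into the $i$th run all copies of its letter that lie in
$J_{\theta+i\delta}$. There is room for them, and these windows are disjoint and
in order, so we obtain a common subsequence. Since $\phi(y)-\lambda y$ is
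bounded, its span is at most $LT+L\delta/\lambda+O(1)$.

Choose $\theta$ uniformly from $[0,\lambda n)$. For each residue class modulo
$n$, the expected number of its positions in a given window is
$\delta/(\lambda n)$. Each letter occupies $n/k$ residue classes. So for some
$\theta$ the subsequence has length at least $L\delta/(k\lambda)$.

Applying the hypothesis and letting $L\to\infty$, we obtain
$\delta/(k\lambda)\le\lambda T+\delta$. With $\delta=(1-\lambda k)T$ this reads
$(1-\lambda k)^2\le k\lambda^2$, that is, $(\sigma-k)^2\le k$.
\end{proof}

\section{Concluding remarks}

We do not know whether $M_0(n,p)=O(\log n)$ for every fixed $p>\sqrt2-1$. The
cyclic shift enters our proof only in Lemma~\ref{lem:chord}, but we have no
control over its size.

The larger question is whether $p^*(k)=1-2/(k+\sqrt k)$ for all $k$. A natural
step would be to prove Theorem~\ref{thm:kary} for any two balanced words. This
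would follow from a positive answer to a question about bipartite rigidity, in
the sense of Kalai, Nevo and Novik~\cite{KNN}, which we have not been able to
settle.

Let $F\colon\Z^2\to\Z$ be nondecreasing in both variables, with
$F(x+n,y)=F(x,y+n)=F(x,y)+A$, where $A\le n$. Let $G$ be the set of pairs
$(x,y)\in[n]^2$ with $F(x,y)>F(x-1,y-1)$. For generic $A$-dimensional subspaces
$U,V\subseteq\R^n$, consider the matrices supported on $G$ whose rows are
orthogonal to $U$ and whose columns are orthogonal to $V$. \emph{Does this space
always have dimension at most $A^2$?}

To see the connection, suppose that two balanced words satisfy the span
inequality with a rational $\sigma>k$. Take a common period $n$ for which
$A=n/\sigma$ is an integer, and round the potential~\eqref{eq:potential} down.
Then $G$ contains all pairs of equal letters. These form $k$ disjoint square
submatrices of side $n/k$, each supporting a space of dimension $(n/k-A)^2$. A
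positive answer would give $k(n/k-A)^2\le A^2$, which is exactly
$\sigma\le k+\sqrt k$.

\begin{thebibliography}{99}
\itemsep=0ex

\bibitem{BGH}
B.~Bukh, V.~Guruswami, and J.~H{\aa}stad.
An improved bound on the fraction of correctable deletions.
\emph{IEEE Trans. Inform. Theory}, 63:93--103, 2017.
Numbering as in arXiv:1507.01719v2.

\bibitem{BM}
B.~Bukh and J.~Ma.
Longest common subsequences in sets of words.
\emph{SIAM J. Discrete Math.}, 28:2042--2049, 2014.

\bibitem{BZ}
B.~Bukh and L.~Zhou.
Twins in words and long common subsequences in permutations.
\emph{Israel J. Math.}, 213:183--209, 2016.

\bibitem{GHL}
V.~Guruswami, X.~He, and R.~Li.
The zero-rate threshold for adversarial bit-deletions is less than $1/2$.
\emph{IEEE Trans. Inform. Theory}, 69:2218--2239, 2023.

\bibitem{Hamai}
R.~Hamai.
The zero-rate threshold for adversarial binary deletions.
arXiv:2612.22047, 2026.

\bibitem{KNN}
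G.~Kalai, E.~Nevo, and I.~Novik.
Bipartite rigidity.
\emph{Trans. Amer. Math. Soc.}, 368:5515--5545, 2016.

\bibitem{KMTU}
I.~A. Kash, M.~Mitzenmacher, J.~Thaler, and J.~Ullman.
On the zero-error capacity threshold for deletion channels.
In \emph{Information Theory and Applications Workshop}, 2011.

\bibitem{Levy}
P.~L\'evy.
Sur une g\'en\'eralisation du th\'eor\`eme de Rolle.
\emph{C. R. Acad. Sci. Paris}, 198:424--425, 1934.

\bibitem{Mergen}
G.~Mergen.
Improved zero-rate thresholds for adversarial deletions under unique and
fixed-list decoding.
Preprint, December 2026.

\bibitem{Plotkin}
M.~Plotkin.
Binary codes with specified minimum distance.
\emph{IRE Trans. Inform. Theory}, 6:445--450, 1960.

\bibitem{SZ}
L.~J. Schulman and D.~Zuckerman.
Asymptotically good codes correcting insertions, deletions, and transpositions.
\emph{IEEE Trans. Inform. Theory}, 45:2552--2557, 1999.

\end{thebibliography}

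\end{document}
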